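\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\begin{document}
\title[Rigidity of pairs of mappings]{The sharp dilatation condition for rigidity of pairs of mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S(A)=\sqrt{A^TA}$. We find the exact integrability exponent of the dilatation for which $S(Du)$ determines an orientation preserving mapping $u\in W^{1,n}(\Omega:\R^n)$ up to a rigid motion. In every dimension it suffices that the inner dilatation be integrable, and hence that the outer dilatation lie in $L^{n-1}$, although such mappings need not be discrete. The conclusion is stable, uniformly in $u$. Both exponents are sharp: we construct a Lipschitz mapping with almost everywhere positive Jacobian, and outer dilatation in $L^p$ for all $p<n-1$, which sends a hyperplane to a point. For $n\geq 3$ this disproves Lorent's suggestion that integrable outer dilatation is enough, and it shows that unique continuation fails below $L^{n-1}$. For nondegenerate planar mappings of integrable dilatation we also obtain a power rate of stability with the optimal exponent.
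\end{abstract}

\maketitle

A Sobolev mapping of a domain in $\R^n$ whose gradient takes values in $SO(n)$ is a rigid motion. Reshetnyak \cite{Re} proved a compactness theorem for approximate solutions of this inclusion, and Friesecke, James and M\"uller \cite{FJM} found the optimal estimate.

\begin{theorem}[Friesecke, James and M\"uller]\label{TF}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain. Every $v\in W^{1,2}(\Omega:\R^n)$ satisfies
\[
\min_{R\in SO(n)}\|Dv-R\|_{L^2(\Omega)}\leq C(\Omega)\|\dist(Dv,SO(n))\|_{L^2(\Omega)}.
\]
\end{theorem}

Theorem \ref{TF} compares $v$ with the identity. Ciarlet and Mardare \cite{CM}, whose aim was to base elasticity on the Cauchy--Green tensor, replaced the identity by a $C^1$ mapping with everywhere positive Jacobian. For bi-Lipschitz reference mappings see \cite{NR}. Lorent \cite{L1,L2} took up the problem for general pairs. Write $S(A)=\sqrt{A^TA}$.

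\begin{question}\label{Q1}
Let $u,v$ be Sobolev mappings of a domain with positive Jacobians. If $S(Du)$ and $S(Dv)$ are equal, or close, must $Dv$ be equal, or close, to $RDu$ for a single $R\in SO(n)$?
\end{question}

Some hypothesis is needed. The mapping $(x_1,x_2)\mapsto(|x_2|x_1,x_2)$ pinches a line to a point, and the two halves of its image can be turned independently \cite{L2}. Pinching is measured by the dilatation. We say that $u$ has \emph{finite dilatation} if $u\in W^{1,n}_{loc}(\Omega:\R^n)$, $J_u:=\det Du\geq0$ a.e., and $Du=0$ a.e.\ on $\{J_u=0\}$. Its outer and inner dilatations are
\[
K_O=\|Du\|^n/J_u,\qquad K_I=\|(Du)^{-1}\|^nJ_u,
\]
where $\|\cdot\|$ is the operator norm and both are set equal to $1$ where $J_u=0$. They satisfy
\begin{equation}\label{KK}
K_I\leq K_O^{n-1},\qquad K_O\leq K_I^{n-1}.
\end{equation}

In \cite{L2} Lorent proved exact rigidity when $K_O\in L^p$, with $p=1$ for $n=2$ and $p>n-1$ for $n\geq3$. He also proved a compactness theorem for sequences whose dilatations have a common majorant in this space. For these exponents nonconstant mappings are open and discrete \cite{IS,MV}, and his proof rests on that fact. For $n\geq3$ the range $1\leq p\leq n-1$ was left open, with the suggestion that $p=1$ should suffice. Discreteness fails throughout this range, by examples of Ball \cite{Ba} for $p<n-1$ and of Hencl and Rajala \cite{HR} for $p=n-1$. In \cite{L1} Lorent obtained a power rate for planar quasiregular pairs, assuming that a negative power of $J_u$ is integrable.

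We show that the exact condition in the Lebesgue scale is $K_I\in L^1$, in every dimension. Put
\[
d_{u,v}(x)=\dist\big(Dv(x),SO(n)Du(x)\big).
\]
If $J_u,J_v\geq0$ then $d_{u,v}\leq|S(Du)-S(Dv)|\leq\sqrt2\,d_{u,v}$, by polar decomposition and \cite{AY}. For uniform statements we consider mappings of finite dilatation on a bounded domain with
\begin{equation}\label{bound}
\int_\Omega\big(|Du|^n+K_I\big)\,dx\leq\Lambda .
\end{equation}

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$, $n\geq2$, be a domain, let $u$ have finite dilatation and let $v\in W^{1,1}_{loc}(\Omega:\R^n)$.
\begin{enumerate}
\item[(i)] If $K_I\in L^1_{loc}$, $J_v\geq0$ and $S(Dv)=S(Du)$ a.e., then $Dv=RDu$ a.e.\ for some $R\in SO(n)$.
\item[(ii)] Let $\Omega$ be bounded, $1\leq q<n$ and $\Lambda,\delta>0$. There is $\ep=\ep(\Omega,q,\Lambda,\delta)>0$ such that if $u$ satisfies \eqref{bound} and $\|d_{u,v}\|_{L^q(\Omega)}\leq\ep$, then
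\[
\min_{R\in SO(n)}\|Dv-RDu\|_{L^q(\Omega)}\leq\delta .
\]
The same holds for $q=n$ with $\ep$ depending also on $u$.
\end{enumerate}
\end{theorem}

By \eqref{KK} the theorem covers the endpoint $K_O\in L^{n-1}$. Part (ii) needs no lower bound on the Jacobian, so it also disproves Conjecture 1 of \cite{L1}, which predicted a failure of uniform stability for quasiregular pairs. For $q=n$ the dependence on $u$ is unavoidable (Example 1). The next theorem shows that neither $K_I\in L^1$ nor $K_O\in L^{n-1}$ can be replaced by a smaller exponent.

\begin{theorem}\label{T2}
For every $n\geq2$ there are a box $\Omega=(1,2)^{n-1}\times(-t,t)$ and a Lipschitz mapping $u:\Omega\to\R^n$ such that $J_u>0$ a.e.,
\[
K_O\in L^p(\Omega)\ \text{ for all }p<n-1,\qquad u=0\ \text{ on }\{x_n=0\}.
\]
In particular $K_I\in L^p(\Omega)$ for all $p<1$.
\end{theorem}

Take a rotation $R_0\neq Id$, and let $v=u$ for $x_n>0$ and $v=R_0u$ for $x_n<0$. Then $v$ is Lipschitz, $J_v>0$ and $S(Dv)=S(Du)$ a.e., but no single rotation relates $Dv$ to $Du$. So for $n\geq3$ Lorent's suggestion is false for the outer dilatation, for which it was made, and true for the inner one.

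Moreover $u\one_{\{x_n>0\}}$ is a nonconstant Lipschitz mapping of finite dilatation, with $K_O\in L^p$ for all $p<n-1$, that vanishes on an open set. Koskela and Mal\'y \cite{KM} proved that $J_u>0$ a.e.\ for nonconstant mappings with $K_O\in L^{1/(n-1)}$ and essentially bounded multiplicity. For $n\geq3$ their multiplicity assumption therefore cannot be removed.

Under mild further assumptions there is a power rate.

\begin{theorem}\label{T3}
Let $\Omega$ be a bounded domain, $\Omega'\Subset\Omega$ open and $p>n-1$. Suppose $u$ satisfies \eqref{bound}, $\int_{\Omega'}|Du|\,dx\geq1/\Lambda$, and one of the following holds:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] $\int_\Omega K_O^p\,dx\leq\Lambda$;
\item[(c)] almost every point of $\R^n$ has at most $\Lambda$ preimages under $u$.
\end{enumerate}
Then every $v\in W^{1,1}_{loc}(\Omega:\R^n)$ with $\|d_{u,v}\|_{L^n(\Omega)}\leq1$ satisfies
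\[
\min_{R\in SO(n)}\int_{\Omega'}|Dv-RDu|\,dx\leq C(\Omega,\Omega',\Lambda,p)\,\|d_{u,v}\|_{L^n(\Omega)}^{1/n}.
\]
For $n=2$ the exponent $\frac12$ cannot be increased.
\end{theorem}

In the notation of \cite{L1}, case (a) replaces the power $\ep^{p^3/(10^8Q^5\log(10C_pQ))}$ by $\ep^{1/4}$, and bounded dilatation by integrable dilatation. Our constants come from compactness and are not explicit. We do not know whether a power rate holds for $n\geq3$ without (b) or (c).

In place of openness and discreteness we use the following structure theorem. Let $Z_u$ be the set of points $x$ that are not isolated in $u^{-1}(u(x))$. Let $G_u$ be the set of points at which $u$ is a local homeomorphism.

\begin{theorem}\label{T4}
Let $u$ be a nonconstant mapping of finite dilatation on a domain $\Omega$, with $K_I\in L^1_{loc}$. Then $Z_u$ is closed in $\Omega$, $\HH^{n-1}(Z_u)=0$, and $u$ is open and discrete on $\Omega\setminus Z_u$. The open set $G_u$ is connected and dense.
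\end{theorem}

Under a multiplicity bound $Z_u$ is empty. This is due to Hencl and Mal\'y \cite{HM} for $K_O\in L^{n-1}$ and to Rajala \cite{Ra} for $K_I\in L^1$. Theorem \ref{T4} describes what remains without such a bound.

\section{Proof sketch}

\subsection{Removing the set where discreteness fails}
If $K_I\in L^1$, the $n$-th root of a smoothly cut off multiplicity function of $u$ belongs to $W^{1,n}(\R^n)$. We show that its averages bound the number of preimages of \emph{every} point. So it blows up on $u(Z_u)$. Its truncations, composed with $u$, show that $Z_u$ has zero $1$-capacity.

\subsection{Crossing the branch set}
Suppose $Dv=\RR Du$ with $\RR:\Omega\to SO(n)$. The proof of Theorem \ref{TF} in \cite{FJM} starts from the Piola identity and the resulting harmonicity. We apply that identity to all the mappings $u+sv$. It shows that, locally in the target, the function
\[
y\mapsto\sum_{x\in u^{-1}(y)}|\RR(x)-R|^2
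\]
is harmonic for every fixed $R\in SO(n)$, even across branch values. It is also nonnegative, so smallness spreads from one small ball. This argument tolerates errors in $L^1$. It gives the following proposition, from which Theorems \ref{T1} and \ref{T3} follow.

\begin{proposition}\label{P1}
Let $\Omega$ be bounded. Let $u_k$ satisfy \eqref{bound} and converge locally uniformly to a nonconstant mapping $u$. Let $v_k\in W^{1,1}_{loc}(\Omega:\R^n)$, put $d_k=d_{u_k,v_k}$, and choose measurable $\RR_k:\Omega\to SO(n)$ with $|Dv_k-\RR_kDu_k|=d_k$. In each of the following cases there are $R_k\in SO(n)$ such that
\[
I_k(E):=\int_E|\RR_k-R_k|^2J_{u_k}\,dx
\]
has the stated property for every compact $E\subset\Omega\setminus Z_u$.
\begin{enumerate}
\item[(I)] If $\|d_k\|_{L^1(\Omega)}\to0$, then $I_k(E)\to0$.
\item[(II)] If $\|d_k\|_{L^n(\Omega)}\leq1$, then $I_k(E)\leq C\|d_k\|_{L^n(\Omega)}$ for large $k$, with $C$ independent of $k$.
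\end{enumerate}
\end{proposition}

\subsection{Sketch of the counterexample}
The Zorich map of frequency $\lm$ has bounded dilatation and decays like $e^{\lm x_n}$. To reach zero in finite height we double the frequency infinitely often. Each doubling creates poles, which we arrange along horizontal lines. We then replace each line by a thin tube running out to the boundary of the box. A tube of radius $\rho$ contributes roughly $\rho^{n-1-p}$ to $\int K_O^p$.

\section{Preliminaries}

We write $|A|$ for the Euclidean norm of a matrix and $A:B=\tr(A^TB)$. We use the following known results. For (A)--(C) see \cite[Chapters 2--4]{HK} and \cite[Chapter 5]{FG}.

\smallskip
(A) A mapping $u$ of finite dilatation is continuous, is differentiable a.e., and maps null sets to null sets. Its modulus of continuity on compact sets is controlled by $\|Du\|_{L^n}$. Let $\Omega_+$ be the set of points of differentiability at which $J_u>0$. Then $Du=0$ a.e.\ outside $\Omega_+$. If $x\in\Omega_+$, then $u$ maps each neighbourhood of $x$ onto a neighbourhood of $u(x)$.

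\smallskip
(B) Put $u_*f(y)=\sum_{x\in u^{-1}(y)}f(x)$. Then $\int u_*f\,dy=\int fJ_u\,dx$ for Borel $f\geq0$. If $V\Subset\Omega$ is a ball and $B$ is a ball disjoint from $u(\partial V)$, then a.e.\ $y\in B$ has exactly $\deg(u,V,y)$ preimages in $V$, and this number is constant on $B$.

\smallskip
(C) $\int\cof Dw:DX\,dx=0$ if $w,X\in W^{1,n}$ and $X$ has compact support.

\smallskip
(D) If $u_k\rightharpoonup u$ in $W^{1,n}_{loc}$ and $J_{u_k}\geq0$, then $J_{u_k}\rightharpoonup J_u$ weakly in $L^1_{loc}$ \cite{Mu}. In particular the Jacobians are equi-integrable on compact sets.

\smallskip
(E) (\v Cernavski\u\i--V\"ais\"al\"a, see \cite[Section I.4]{Ri}.) The branch set of a continuous, open and discrete mapping of a domain in $\R^n$ into $\R^n$ has topological dimension at most $n-2$, and so does its image. In particular both have empty interior, and the branch set has connected complement.

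\smallskip
(F) If $V$ is a ball, $w\in W^{1,1}(V:\R^N)$ and $\lm>0$, there is a $C\lm$-Lipschitz $\tilde w$ with $|\{\tilde w\neq w\}|\leq C\lm^{-1}\int_{\{|Dw|>\lm\}}|Dw|\,dx$ \cite[Proposition A.1]{FJM}.

\smallskip
Since $\|Du\|=(K_OJ_u)^{1/n}$, H\"older's inequality and \eqref{KK} give, for $f\geq0$,
\begin{equation}\label{key}
\int_Ef|Du|\,dx\leq C\Big(\int_Ef^nJ_u\,dx\Big)^{\frac1n}\Big(\int_EK_I\,dx\Big)^{\frac{n-1}n}.
\end{equation}

\begin{lemma}\label{Lc}
Let $\Omega$ be bounded and let $u_k$ satisfy \eqref{bound}. After adding constants, a subsequence converges locally uniformly. Any such limit $u$ has finite dilatation and $K_I\in L^1$, and $J_{u_k}\rightharpoonup J_u$ in $L^1_{loc}$. If $u$ is constant then $Du_k\to0$ in $L^1_{loc}$. If all $u_k$ satisfy (b) of Theorem \ref{T3} then $K_O(u)\in L^p$, and if all satisfy (c) then so does $u$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lc}]
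The convergence statements follow from (A), (D) and \eqref{key}. Also $Du_k\rightharpoonup Du$ and $\cof Du_k\rightharpoonup\cof Du$ in $L^1_{loc}$.

Let $b>0$ and $a\geq b+1$. The function $\|A\|^a/t^b$ is convex and lower semicontinuous on $\{t\geq0\}$ if it is given the value $0$ at $(0,0)$ and $+\infty$ elsewhere on $\{t=0\}$. The quantities $K_O^{1/(n-1)}$, $K_O^p$ and $K_I=\|\cof Du\|^n/J_u^{n-1}$ have this form, so their integrals over $\{J>0\}$ stay bounded in the limit. The first is bounded by $K_I$, and finiteness of the limiting convex integral forces $Du=0$ a.e.\ on $\{J_u=0\}$.

Under (c), take $\eta\in C_c(\Omega)$ with $0\leq\eta\leq1$ and $0\leq\psi\in C_c(\R^n)$. The inequality $\int\eta\,\psi(u_k)J_{u_k}\leq\Lambda\int\psi$ passes to the limit and gives $u_*\eta\leq\Lambda$ a.e.
\end{proof}

\section{Lemmas for Theorem \ref{T1}}

\subsection{Estimates on the multiplicity}
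In this subsection $u$ has finite dilatation and $K_I\in L^1_{loc}$. For $\eta\in C^\infty_c(\Omega)$ with $0\leq\eta\leq1$ put
\[
F_\eta=\big(u_*(\eta^n)\big)^{1/n}.
\]
Such push-forwards are a standard tool for quasiregular mappings \cite[Chapter 14]{HKM}.

\begin{lemma}\label{Lp}
$F_\eta\in W^{1,n}(\R^n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lp}]
Apply (C) with $w=u$ and $X=\eta^n\psi(u)$, where $\psi\in C^\infty_c(\R^n:\R^n)$. We have $\cof Du=J_u(Du)^{-T}$ on $\Omega_+$ and $\cof Du=0$ a.e.\ elsewhere. So (B) shows that $\Phi=u_*(\eta^n)$ lies in $W^{1,1}(\R^n)$, with
\[
\nabla\Phi=n\,u_*\big(\eta^{n-1}(Du)^{-T}\nabla\eta\big).
\]
H\"older's inequality for sums gives $|\nabla\Phi|\leq n\Phi^{(n-1)/n}g$, where $g^n=u_*(|(Du)^{-T}\nabla\eta|^n)$. By (B), $\int g^n\leq\int K_I|\nabla\eta|^n<\infty$. Thus $|\nabla(\Phi+t)^{1/n}|\leq g$ for $t>0$, and we let $t\to0$.
\end{proof}

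\begin{lemma}\label{Lm}
Let $U\Subset\Omega$ be a domain on which $u$ is not constant, and let $\eta=1$ on $U$. Then for every $y\in\R^n$
\[
\#\big(u^{-1}(y)\cap U\big)^{1/n}\leq\liminf_{r\to0}\fint_{B_r(y)}F_\eta .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lm}]
\emph{Step 1.} Let $V\Subset\Omega$ be a ball on which $u$ is not constant, and let $y\in u(V)$. We will show that $\partial B_\rho(y)$ meets the interior of $u(V)$ for a.e.\ small $\rho$.

\emph{Proof of Step 1.} Let $O$ be the open set of radii $\rho>0$ with this property, and let $\varrho=|u-y|$ on $V$. By (A), $\nabla\varrho=0$ a.e.\ on $\{\varrho\notin O\}$. The function $\theta(t)=|[0,t]\setminus O|$ is Lipschitz and locally constant on $O$. Hence $\nabla(\theta\circ\varrho)=0$ a.e. Since $\varrho$ has a zero in $V$, it follows that $\theta\circ\varrho\equiv0$. So a.e.\ $\rho<\sup_V\varrho$ belongs to $O$.

\emph{Step 2.} If moreover $\eta=1$ on $V$, then $\liminf_{r\to0}\fint_{B_r(y)}F_\eta\geq1$.

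\emph{Proof of Step 2.} We have $F_\eta\geq1$ at every point of $u(V)$. So for a.e.\ small $\rho$, $F_\eta\geq1$ on a nonempty relatively open subset of $\partial B_\rho(y)$. Morrey's inequality on this $(n-1)$-dimensional sphere gives
\[
(1-F_\eta)_+^n\leq C\rho\int_{\partial B_\rho(y)}|\nabla F_\eta|^n\,d\HH^{n-1}\qquad\HH^{n-1}\text{-a.e.\ on }\partial B_\rho(y).
\]
Integrating in $\rho$, we obtain $\fint_{B_r(y)}(1-F_\eta)_+^n\leq C\int_{B_r(y)}|\nabla F_\eta|^n\to0$.

\emph{Proof of Lemma \ref{Lm} completed.} Suppose $u^{-1}(y)\cap U$ has at least $k$ points. We may choose $k$ of them near which $u$ is not constant. Indeed, if the fibre has an interior point in $U$, then its boundary separates $U$ and is therefore infinite. Take cutoffs $\eta_1,\dots,\eta_k$ with disjoint supports in $U$, each equal to $1$ on a ball about one of these points. Then
\[
F_\eta\geq\Big(\sum_jF_{\eta_j}^n\Big)^{1/n}\geq k^{\frac1n-1}\sum_jF_{\eta_j},
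\]
and Step 2 applies to each term.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\emph{Step 1.} We will show that $Z_u$ is closed and that $u$ is open on $\Omega\setminus Z_u$.

\emph{Proof of Step 1.} Let $x\notin Z_u$. For every small ball $V$ centred at $x$ there is a ball $B$ centred at $u(x)$ and disjoint from $u(\partial V)$. Let $N$ be the degree of $u|_V$ over $B$. Take $\eta$ supported in $V$ and equal to $1$ on a ball $U\ni x$. By (B), $F_\eta^n\leq N$ a.e.\ on $B$. By Lemma \ref{Lm} every $y\in B$ has at most $N$ preimages in $U$. Hence $U\cap u^{-1}(B)$ misses $Z_u$. Taking $y=u(x)$ gives $N\geq1$, so $B\subset u(V)$.

\smallskip
\emph{Step 2.} We will show that $\HH^{n-1}(E)=0$ for every compact $E\subset Z_u$.

\emph{Proof of Step 2.} Choose a smooth domain $U$ with $E\subset U\Subset\Omega$ on which $u$ is not constant. Take $\eta=1$ on $U$, and let $P$ be the centred Hardy--Littlewood maximal function of $F_\eta$. Then $P$ is lower semicontinuous, $P\geq F_\eta$ a.e., and $P\in W^{1,n}(\R^n)$ by Lemma \ref{Lp} and \cite{Ki}. By Lemma \ref{Lm}, $P=\infty$ on the compact set $u(E)$.

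For $M>\|\nabla P\|_{L^n}$ put
\[
f=(P-M)_+,\qquad f_t(y)=\fint_{B_t(y)}f,\qquad\psi_M=\min\{1,f_t/M\}.
\]
We choose $t=t(M)$ so small that $\psi_M=1$ near $u(E)$. The function $f_t$ is $C^1$ and Lipschitz. Let $Y=\{f_t<M\}$ and $g=M^{-1}|\nabla f_t|\one_Y$, so that $|\nabla(\psi_M\circ u)|\leq g(u)|Du|$ a.e.

If $y\in Y$ then $\fint_{B_t(y)}P<2M$, so Poincar\'e's inequality gives
\[
\fint_{B_{2t}(y)}P^n\leq CM^n+C\int|\nabla P|^n\leq CM^n .
\]
Hence $\fint_{B_t(z)}P^n\one_Y\leq CM^n$ for every $z\in\R^n$. By (B), Jensen's inequality and Fubini's theorem,
\begin{align*}
\int_Ug(u)^nJ_u\,dx&\leq\int g^nP^n\,dy\leq M^{-n}\int|\nabla f(z)|^n\Big(\fint_{B_t(z)}P^n\one_Y\Big)dz\\
&\leq C\int_{\{P>M\}}|\nabla P|^n .
\end{align*}
The right side tends to zero as $M\to\infty$. By \eqref{key}, $\nabla(\psi_M\circ u)\to0$ in $L^1(U)$.

Next, $\int\psi_M\leq M^{-n}\int P^n\to0$ and $0\leq\psi_M\leq1$, so $\int_U\psi_M(u)J_u\leq\int\psi_MF_\eta^n\to0$. Since $\int_UJ_u>0$, Poincar\'e's inequality now gives $\psi_M\circ u\to0$ in $W^{1,1}(U)$. These functions equal $1$ near $E$. Multiplying by a fixed cutoff, we see that $E$ has zero $1$-capacity. This is equivalent to $\HH^{n-1}(E)=0$ \cite[Section 5.6.3]{EG}.

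\smallskip
\emph{Proof of Theorem \ref{T4} completed.} By Steps 1 and 2, $\Omega\setminus Z_u$ is a dense subdomain on which $u$ is open and discrete. By (E), $G_u$ is connected and dense. \qed

\subsection{Estimates on the field of rotations}

\begin{lemma}\label{Lh}
Let $u$ have finite dilatation. Let $V'\Subset V\Subset\Omega$ and $B$ be balls with $\overline V\cap u^{-1}(B)\subset V'$. Let $v\in W^{1,1}(V:\R^n)$, let $\RR:V\to SO(n)$ be measurable, and put $d=|Dv-\RR Du|$. Suppose $\tilde u,\tilde v\in W^{1,n}(V:\R^n)$ agree with $u,v$ outside a set $A\subset V$, and let
\[
\DD=\int_{V\setminus A}d\,(|Du|+d)^{n-1}dx+\int_A\big(1+J_u+|D\tilde u|^n+|D\tilde v|^n\big)dx .
\]
Then, with $C=C(V,V',B)$,
\[
\Big|\int_V(\Delta\psi)(u)\,\RR\,J_u\,dx\Big|\leq C\DD\|D^2\psi\|_\infty\qquad\text{for all }\psi\in C^2_c(B).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lh}]
Assume $\|D^2\psi\|_\infty=1$. Take $\zeta\in C^\infty_c(V)$ equal to $1$ on $V'$, and put $X=\zeta\,(\nabla\psi)(\tilde u)$ and $H=(D^2\psi)(u)$. By (C), the polynomial
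\[
s\mapsto\int_V\cof(D\tilde u+sD\tilde v):DX\,dx
\]
vanishes identically. On $A$ the integrand of each coefficient is at most $C(1+|D\tilde u|^n+|D\tilde v|^n)$. Almost everywhere off $A$ we have $D\tilde u=Du$, $D\tilde v=Dv$ and $DX=HDu$. There, replacing $Dv$ by $\RR Du$ changes the integrand of each coefficient by at most $Cd(|Du|+d)^{n-1}$. Moreover
\[
\cof\big((Id+s\RR)Du\big):HDu=J_u\cof(Id+s\RR):H .
\]
So every coefficient of $\int_VJ_u\cof(Id+s\RR):H\,dx$ is bounded by $C\DD$.

The coefficients of $s$ and of $s^{n-1}$ in $\cof(Id+s\RR)$ are $(\tr\RR)Id-\RR^T$ and $\RR$. For $n=2$ these are the same matrix. As $H$ is symmetric, their pairings with $H$ add up to $\tr\RR\,\tr H$. Thus the matrix $M=\int_V(\Delta\psi)(u)\RR J_u\,dx$ satisfies $|\tr M|\leq C\DD$.

Applying this to $R^Tv$ and $R^T\RR$ gives $|R:M|\leq C\DD$ for every $R\in SO(n)$. This bounds $|M|$, since $M$ lies in the linear span of $SO(n)$.
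\end{proof}

\begin{lemma}\label{Lo}
Let $\RR:B_{4\rho}(y_0)\to SO(n)$ be measurable. Suppose $|\int\RR\,\Delta\psi\,dy|\leq\DD\|D^2\psi\|_\infty$ for all $\psi\in C^\infty_c(B_{4\rho}(y_0))$. Then $\int_{B_\rho(y_0)}|\RR-R|^2dy\leq C(n)\DD$ for some $R\in SO(n)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lo}]
By scaling assume $y_0=0$ and $\rho=1$. By the Hahn--Banach theorem, $\Delta\RR=\sum\partial_i\partial_j\mu_{ij}$ in $B_4$ for matrix valued measures $\mu_{ij}$ of mass at most $C\DD$. Let $W=\sum\partial_i\partial_j\Gamma*\mu_{ij}$, where $\Gamma$ is the fundamental solution of the Laplacian. Then $\RR-W$ is harmonic in $B_4$, so $W$ is a function there.

The Calder\'on--Zygmund weak type inequality, applied to mollifications of $\mu_{ij}$, gives $|\{y\in B_4:|W|>t\}|\leq C\DD/t$. Hence there is $y_1\in B_1$ at which $R:=\RR(y_1)$ differs from the harmonic function $\RR-W$ by at most $C\DD$.

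Fix a radial $\varphi\in C^\infty_c(B_3)$ with $\varphi\geq0$, $\int\varphi=1$ and $\varphi>0$ on $\overline{B_2}$. Since $D^2\Gamma*\varphi$ is bounded, $|W*\varphi|\leq C\DD$. By the mean value property $|\RR*\varphi(y_1)-R|\leq C\DD$. Therefore
\[
\int\varphi(y-y_1)|\RR(y)-R|^2dy=2R:\big(R-\RR*\varphi(y_1)\big)\leq C\DD.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P1} completed}
By Lemma \ref{Lc}, Theorem \ref{T4} applies to $u$. Write $J_k=J_{u_k}$. Call a nonnegative sequence \emph{small} if it tends to zero in case (I), or is $O(\|d_k\|_{L^n})$ in case (II). All statements below concern large $k$.

\smallskip
\emph{Step 1.} Let $V\Subset\Omega$ and $B$ be balls with $\overline B\cap u(\partial V)=\emptyset$. We will show that for some small sequence $\DD_k$
\begin{equation}\label{harm}
\Big|\int_V(\Delta\psi)(u_k)\,\RR_kJ_k\,dx\Big|\leq\DD_k\|D^2\psi\|_\infty\qquad\text{for all }\psi\in C^2_c(B).
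\end{equation}

\emph{Proof of Step 1.} By uniform convergence, the sets $\overline V\cap u_k^{-1}(B)$ lie in a fixed ball $V'\Subset V$. In case (II) apply Lemma \ref{Lh} with $A=\emptyset$ and use H\"older's inequality.

In case (I) choose $L_k\to\infty$ with $L_k^{2n-2}\|d_k\|_{L^1}\to0$. Since
\[
\int_0^\infty\Big(\lm^{n-1}\int_{\{|Du_k|>\lm\}}|Du_k|\,dx\Big)\frac{d\lm}\lm\leq\Lambda,
\]
there is $\lm_k\in[L_k,L_k^2]$ at which the bracket is at most $\Lambda/\log L_k$. Apply (F) to $w_k=(u_k,v_k)$ at level $4\lm_k$, and let $A_k$ be the exceptional set. We have $|Dw_k|\leq2|Du_k|+d_k$. So where $|Dw_k|>4\lm_k$,
\[
|Dw_k|\leq2|Du_k|\one_{\{|Du_k|>\lm_k\}}+2d_k .
\]
It follows that $\lm_k^n|A_k|\to0$. Off $A_k$ we have $|Du_k|+d_k\leq C\lm_k$ a.e. The quantity $\DD$ of Lemma \ref{Lh} is therefore at most
\[
C\lm_k^{n-1}\|d_k\|_{L^1}+C\lm_k^n|A_k|+\int_{A_k}J_k\,dx,
\]
which tends to zero by (D).

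\smallskip
\emph{Step 2.} There are $R_k\in SO(n)$ such that $I_k(E)$ is small for every compact $E\subset G_u$.

\emph{Proof of Step 2.} Let $x\in G_u$. Choose a ball $V\ni x$ with $u$ injective on $\overline V$, and a ball $B=B_{4\rho}(u(x))\Subset u(V)$. The degree of $u|_V$ over $B$ is $1$, and hence so is that of $u_k|_V$. By (B), $(u_k)_*(\one_V\RR_k)$ takes values in $SO(n)$ a.e.\ on $B$. By \eqref{harm}, Lemma \ref{Lo} applies to it.

Take a ball $V_x$ with $x\in V_x\subset V$ and $u(\overline{V_x})\subset B_\rho(u(x))$. We obtain rotations $R^x_k$ such that $\int_{V_x}|\RR_k-R^x_k|^2J_k$ is small. If $V_x$ meets $V_{x'}$, then
\[
\int_{V_x\cap V_{x'}}J_k\,dx\to\int_{V_x\cap V_{x'}}J_u\,dx>0,
\]
so $|R_k^x-R_k^{x'}|^2$ is small. Fix $x_0\in G_u$ and put $R_k=R^{x_0}_k$. Since $G_u$ is connected, each $V_x$ is joined to $V_{x_0}$ by a finite chain of such balls. Hence $I_k(V_x)$ is small, and finitely many $V_x$ cover $E$.

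\smallskip
\emph{Step 3.} Every $x\in\Omega\setminus Z_u$ has a neighbourhood $W$ such that $I_k(W)$ is small.

\emph{Proof of Step 3.} Choose a ball $V\Subset\Omega\setminus Z_u$ containing $x$ and a ball $B=B_{4\rho}(u(x))$ with $\overline B\cap u(\partial V)=\emptyset$. By (E), the compact set $u(\overline V\setminus G_u)$ has empty interior. So there are $z\in B_\rho(u(x))$ and $0<\sigma<\rho$ such that
\[
E':=\overline V\cap u^{-1}\big(\overline{B_{2\sigma}(z)}\big)\subset G_u .
\]
Let $\psi(y)=(9\rho^2-t^2)_+^N$, where $t=|y-z|$ and $N\geq3$. Then $\psi\in C^2_c(B)$ and
\[
\Delta\psi=2N(9\rho^2-t^2)_+^{N-2}\big(2(N-1)t^2-n(9\rho^2-t^2)\big).
\]
Fix $N$ so large that $\Delta\psi\geq c\one_{B_{2\rho}(z)}-C\one_{B_\sigma(z)}$ with $c>0$.

By (B), $\int_V(\Delta\psi)(u_k)J_k\,dx=0$. Since $|\RR_k-R_k|^2=2n-2R_k:\RR_k$, estimate \eqref{harm} gives
\[
\int_V(\Delta\psi)(u_k)\,|\RR_k-R_k|^2J_k\,dx\leq C\DD_k .
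\]
Now $V\cap u_k^{-1}(B_\sigma(z))\subset E'$, and $u_k$ maps a fixed neighbourhood $W\subset V$ of $x$ into $B_{2\rho}(z)$. Thus $cI_k(W)\leq CI_k(E')+C\DD_k$, which is small by Step 2.

Covering $E$ by finitely many such neighbourhoods proves the proposition. \qed

\section{Proof of Theorems \ref{T1} and \ref{T3}}

In the setting of Proposition \ref{P1} put $f_k=(\RR_k-R_k)Du_k$. Since rotations are bounded, \eqref{key} gives
\begin{equation}\label{fin}
|Dv_k-R_kDu_k|\leq d_k+|f_k|,\qquad\int_E|f_k|\,dx\leq CI_k(E)^{1/n}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}
Suppose (ii) fails along a sequence $u_k,v_k$ with $\|d_k\|_{L^q}\to0$. By Lemma \ref{Lc} we may assume $u_k\to u$ locally uniformly. If $u$ is constant, take $R_k=Id$; then $f_k\to0$ in $L^1_{loc}(\Omega)$. Otherwise Proposition \ref{P1}(I) and \eqref{fin} give $f_k\to0$ in $L^1_{loc}(\Omega\setminus Z_u)$, and $|Z_u|=0$. In both cases $f_k\to0$ in measure on $\Omega$.

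The sequence $f_k$ is bounded in $L^n(\Omega)$, so $f_k\to0$ in $L^q(\Omega)$ for $q<n$. If $u_k=u$ is fixed, dominated convergence gives the same for $q=n$. By \eqref{fin} this is a contradiction.

In (i) we have $d_{u,v}=0$. By (ii), for each subdomain $U\Subset\Omega$ the set of rotations $R$ with $Dv=RDu$ a.e.\ on $U$ is nonempty and compact. These sets decrease along an exhaustion of $\Omega$, so they have a common element. \qed

\subsection{Proof of Theorem \ref{T3}}
If the estimate fails, there are admissible $u_k,v_k$ with
\[
\min_{R\in SO(n)}\int_{\Omega'}|Dv_k-RDu_k|\,dx>k\|d_k\|_{L^n}^{1/n}.
\]
We may assume that all $u_k$ satisfy the same one of (a)--(c), and that $u_k\to u$ as in Lemma \ref{Lc}. The limit is not constant, because $\int_{\Omega'}|Du_k|\geq1/\Lambda$. It is discrete: by \cite{IS} in case (a), by \cite{MV} in case (b), and by Lemma \ref{Lm} in case (c). So $Z_u=\emptyset$. Proposition \ref{P1}(II) with $E=\overline{\Omega'}$ and \eqref{fin} give a contradiction. Optimality for $n=2$ is shown in Example 2. \qed

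\section{Examples}

\subsection{Changing the frequency of a Zorich map}
Let $n\geq3$ and $m=n-1$. On $\R^{l+1}=\R^l\times\R$ we use the norm $|(z,t)|_*=|z|_\infty+|t|$. Its unit sphere consists of the points
\[
\Pi(q,\varsigma)=\big(q,\varsigma(1-|q|_\infty)\big),\qquad q\in[-1,1]^l,\quad\varsigma=\pm1 .
\]
The sign $\varsigma$ is irrelevant when $|q|_\infty=1$. A direct computation shows that
\begin{equation}\label{pol}
(q,h)\mapsto e^h\Pi(q,\varsigma)\ \text{ has derivative }O(e^h)\text{ and Jacobian }\varsigma e^{(l+1)h}.
\end{equation}
Let $\tau$ be the $4$-periodic function with $\tau(t)=t$ on $[-1,1]$ and $\tau(t)=2-t$ on $[1,3]$. For $\xi\in\R^l$ put
\[
\Theta_l(\xi)=\Pi\big((\tau(\xi_1),\dots,\tau(\xi_l)),\ \tau'(\xi_1)\cdots\tau'(\xi_l)\big).
\]
This mapping is continuous and piecewise affine. By \eqref{pol}, the Zorich map $(\xi,h)\mapsto e^h\Theta_l(\xi)$ has positive Jacobian and bounded dilatation. For $\alpha,x'\in\R^m$ write $\alpha x'=(\alpha_1x_1,\dots,\alpha_mx_m)$.

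\begin{lemma}\label{Lt}
Let $\alpha,\beta\in\{1,2\}^m$ agree in at least one entry, and let $\lm\geq2$. There is a Lipschitz mapping $T:[\lm,2\lm]^m\times[0,1]\to\R^n$ with $J_T>0$ a.e.\ such that
\[
T(x',0)=\Theta_m(\alpha x'),\qquad T(x',1)=\Theta_m(\beta x'),
\]
\[
|T|+|DT|\leq Ce^{3\sqrt\lm},\qquad\int K_O(T)^p\,dx\leq C_p\lm^m\quad\text{for }0<p<m .
\]
The constants do not depend on $\lm$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lt}]
Permuting coordinates in both the domain and the target, we may assume $\alpha_m=\beta_m$. Write
\[
\xi=(x_1,\dots,x_{m-1},x_n)\in\Sigma:=\R^{m-1}\times[0,1],\qquad s=\alpha_mx_m\in[\lm,4\lm].
\]

\emph{Step 1.} We will construct a continuous $g:\Sigma\to\R^m\cup\{\infty\}$, independent of $\lm$ and $4\mathbb Z^{m-1}$-periodic, with the following properties. It equals $\Theta_{m-1}(\alpha_1x_1,\dots,\alpha_{m-1}x_{m-1})$ for $x_n=0$, and the same expression with $\beta$ for $x_n=1$. On each simplex of a periodic triangulation it is an orientation preserving bi-Lipschitz embedding for the chordal metric. In particular
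\begin{equation}\label{g}
|Dg|\leq C(1+|g|_*^2),\qquad J_g\geq c(1+|g|_*^2)^m\quad\text{a.e.}
\end{equation}

\emph{Proof of Step 1.} We use Alexander's construction \cite{Al}. Take a fine periodic triangulation of $\Sigma$ such that the boundary data are affine and injective on each boundary simplex. After a barycentric subdivision, each simplex meets $\partial\Sigma$ in a single face or not at all. Assign generic periodic values at the interior vertices. The resulting piecewise affine extension is then given by an invertible affine map $A$ on each $m$-simplex.

Where $A$ preserves orientation let $g=A$. On any other simplex let
\[
g(\xi)=A\Big(\xi_0+\frac{\xi-\xi_0}{\mu(\xi-\xi_0)^2}\Big),
\]
where $\xi_0$ is the barycentre and $\mu$ is the Minkowski functional of the simplex about $\xi_0$. This inversion fixes the boundary of the simplex, has Jacobian $-\mu^{-2m}$, and is bi-Lipschitz for the chordal metric.

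\smallskip
\emph{Step 2.} For $0\neq w=r\,\Pi(q,\varsigma)\in\R^m$, where $r=|w|_*$, and $s\in\R$ put
\[
\Psi(w,s)=\Pi\big((q,\tau(s)),\ \varsigma\tau'(s)\big)\in\R^n .
\]
This is Lipschitz on $\{r=1\}\times\R$, and $\Psi(\Theta_{m-1}(\cdot),s)=\Theta_m(\cdot,s)$. We will construct a bounded Lipschitz $\Xi:\R^m\to\R^n$ with $\Xi(\zeta)=\Psi(\zeta,|\zeta|_*)$ for $|\zeta|_*\geq1$, such that
\begin{equation}\label{xi}
(\zeta,h)\mapsto e^h\Xi(\zeta)\ \text{ has Jacobian at least }ce^{nh}(1+|\zeta|_*)^{1-m}.
\end{equation}

\emph{Proof of Step 2.} For $|\zeta|_*\geq1$ the Jacobian equals $e^{nh}|\zeta|_*^{1-m}$, by two applications of \eqref{pol}. It remains to fill the unit ball.

Map the boundary of the pyramid $P=\{|\zeta|_*\leq1,\ \zeta_m\geq0\}$ onto the boundary of $[-1,1]^m$ as follows. On the roof send $\Pi(q,1)$ to $(q,1)$. On the base send $(z,0)$ to $(2z,-1)$ if $|z|_\infty\leq\frac12$, and to $(z/|z|_\infty,\,4|z|_\infty-3)$ otherwise. Coning from interior points extends this to an orientation preserving bi-Lipschitz map $b:P\to[-1,1]^m$. For $|\zeta|_*\leq1$ define
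\[
\Xi(\zeta)=\Pi\big(b(\zeta_1,\dots,\zeta_{m-1},|\zeta_m|),\ \mathrm{sgn}\,\zeta_m\big).
\]
This is continuous across $\{\zeta_m=0\}$ and agrees with $\Psi(\zeta,1)$ on $\{|\zeta|_*=1\}$. By \eqref{pol} it satisfies \eqref{xi}.

\smallskip
\emph{Proof of Lemma \ref{Lt} completed.} Put $w=g(\xi)$, $r=|w|_*$ and $L=e^{\sqrt\lm}s$. Define
\[
T=\begin{cases}r\,\Psi(w,s)&\text{if }r\leq L,\\[2pt] L\,\Xi\big(sLw/r^2\big)&\text{if }r\geq L,\end{cases}
\]
with $T=0$ at $w=0$, and $w/r^2=0$ at $w=\infty$. The two formulas agree at $r=L$. So $T$ is a Lipschitz function of $(w,s)$ for the chordal metric in $w$, and hence a Lipschitz function of $x$. For $x_n\in\{0,1\}$ we have $r=1$, which gives the boundary values.

To compute Jacobians we order the intermediate variables as $(w_1,\dots,w_{m-1},s,w_m)$. Their Jacobian with respect to $x$ is $\alpha_mJ_g$.

On $\{0<r<L\}$, two applications of \eqref{pol} show that $r\Psi(w,s)$ has Jacobian $r$ in these variables. By \eqref{g},
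\[
J_T\geq cr(1+r^2)^m,\qquad|DT|\leq C(1+r^2),\qquad K_O(T)\leq C(r+r^{-1}).
\]
Near $r=0$ this is the singularity of Ball's example \cite{Ba}.

The set $\{r>L\}$ consists of the tubes. There $T=e^h\Xi(\zeta)$ with $\zeta=sLw/r^2$ and $h=\log L$, and $|\zeta|_*\leq s$. The inversion $w\mapsto w/r^2$ has Jacobian $-r^{-2m}$, and interchanging $s$ and $w_m$ changes the sign. So $(\zeta,h)$ has Jacobian $(sL)^mr^{-2m}s^{-1}>0$ in the intermediate variables. Also $|\partial_s\zeta|_*=2|\zeta|_*/s\leq2$. By \eqref{g} and \eqref{xi},
\[
J_T\geq cL^{n+m},\qquad|DT|\leq CsL^2,\qquad K_O(T)\leq Cs^nL .
\]
In both regions $|T|+|DT|\leq CsL^2\leq Ce^{3\sqrt\lm}$.

Finally fix $s$ and a simplex, and change variables from $\xi$ to $w$. By \eqref{g}, the integral of $K_O(T)^p$ over the simplex is at most
\[
C_p\int_{\R^m}\frac{(r+r^{-1})^p}{(1+r^2)^m}\,dw+C_p\,s^{np}L^{p-m}.
\]
The integral is finite because $p<m$. The last term is bounded independently of $\lm$, because $s\leq4\lm$ and $L\geq e^{\sqrt\lm}$. There are $O(\lm^{m-1})$ simplices to consider, and $x_m$ ranges over an interval of length $\lm$.
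\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For $n=2$ take $u=(|x_2|x_1,x_2)$. Let $n\geq3$, and for $j\geq1$ put
\[
\lm_j=2^j,\qquad t_j=\sum_{i\geq j}\big(\lm_i^{-1/4}+2\lm_i^{-1}\big),\qquad a_1=1,\quad a_{j+1}=a_j\exp(-\lm_j^{3/4}).
\]
Let $t=t_1$. On the part $t_j-\lm_j^{-1/4}\leq x_n\leq t_j$ of the layer $t_{j+1}\leq x_n\leq t_j$ define
\[
u(x)=a_je^{\lm_j(x_n-t_j)}\Theta_m(\lm_jx').
\]
At the bottom of this part $u=a_{j+1}\Theta_m(\lm_jx')$.

The rest of the layer consists of two slabs of thickness $\lm_j^{-1}$. On a slab with base at height $t'$ let
\[
u(x)=a_{j+1}T\big(\lm_jx',\lm_j(x_n-t')\big),
\]
where $T$ is given by Lemma \ref{Lt} with $\lm=\lm_j$. In the upper slab take $\alpha=(2,1,\dots,1)$ and $\beta=(1,\dots,1)$. In the lower slab take $\alpha=(2,\dots,2)$ and $\beta=(2,1,\dots,1)$. Both pairs are admissible because $m\geq2$. At $x_n=t_{j+1}$ we reach $a_{j+1}\Theta_m(\lm_{j+1}x')$, so the layers fit together.

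On the $j$-th layer $J_u>0$ a.e., and
\[
|u|+|Du|\leq C\lm_j\big(a_j+a_{j+1}e^{3\sqrt{\lm_j}}\big),\qquad\int K_O^p\,dx\leq C_p\big(\lm_j^{-1/4}+\lm_j^{-1}\big)\quad(p<n-1).
\]
The first bound tends to zero and the second is summable. So $u$ is Lipschitz on $\{x_n>0\}$ and extends by zero to $\{x_n=0\}$. For $x_n<0$ put $u(x',x_n)=\mathcal I\,u(x',-x_n)$, where $\mathcal I$ is a linear reflection of $\R^n$. \qed

\subsection{Optimality of the stability statements}

\emph{Example 1.} Theorem \ref{T1}(ii) is not uniform in $u$ for $q=n$. On $B_1$ let
\[
u=x+\varphi(x_1)(Me_1-e_1),\qquad v=x+\varphi(x_1)(M\nu-e_1),
\]
where $\nu=(e_1+e_2)/\sqrt2$, $\varphi'=\one_{(0,M^{-n})}$ and $M$ is large. On the slab $\{0<x_1<M^{-n}\}$ we have $K_I=M$, $|Du|\leq CM$ and $d_{u,v}\leq C$. Elsewhere $Du=Dv=Id$. So \eqref{bound} holds uniformly in $M$, and $\|d_{u,v}\|_{L^n}\leq C/M$. But for every rotation $R$,
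\[
\|Dv-RDu\|_{L^n}\geq c\big(|Id-R|+|\nu-Re_1|\big)\geq c'>0 .
\]

\emph{Example 2.} The exponent in Theorem \ref{T3} is optimal for $n=2$. Let $\delta$ be small and $r=(\log1/\delta)^{-1/2}$. On $B_1\subset\mathbb C$ define
\[
u(te^{i\theta})=\varrho(t)e^{i(\theta+\phi(t))},\qquad v(te^{i\theta})=\varrho(t)e^{i(\theta-\phi(t))}.
\]
Here $\phi=\pi/2$ on $[0,r]$, $\phi=0$ on $[r+\delta^2,1]$, and $\phi$ is affine in between. The function $\varrho$ equals $\delta t/r$ on $[0,r]$ and rises affinely to $2\delta$ on $[r,r+\delta^2]$. It equals $2r(t/2r)^\gamma$ on $[r+\delta^2,2r]$ and equals $t$ beyond. Continuity determines $\gamma$, and $1\leq\gamma\leq Cr^{-2}$.

The thin annulus $\{r<t<r+\delta^2\}$ has area at most $Cr\delta^2$. On it $|Du|\leq C/\delta$ and $K_I\leq Cr/\delta^2$. On the next annulus $K_I=\gamma$, and $\int|Du|^2\leq C\gamma r^2$. So the hypotheses of Theorem \ref{T3} hold on $\Omega=B_1$, $\Omega'=B_{1/2}$ with $\Lambda$ independent of $\delta$.

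The radial derivatives of $u$ and $v$ have equal length. Hence $d_{u,v}\leq4\delta/r$ on the thin annulus. Elsewhere $d_{u,v}=0$, so $\|d_{u,v}\|_{L^2}\leq C\delta^2r^{-1/2}$. On the other hand $v=-u$ on $B_r$, and both maps are the identity outside $B_{2r}$. So for every rotation $R$,
\[
\int_{B_{1/2}}|Dv-RDu|\,dx\geq c\big(|Id-R|+\delta r|Id+R|\big)\geq c'\delta r .
\]
Letting $\delta\to0$ excludes every exponent greater than $\frac12$.

\end{document}
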